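\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ac}{\text{\rm !`}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Generic operads and the positivity criterion]{Koszulness of generic operads and sharpness of the positivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a trinomial $t-gt^n+rt^{2n-1}$ is the Poincar\'e series of the Koszul dual of a Koszul symmetric operad generated in degree zero exactly when its compositional inverse has no negative coefficients, that is, when $r\le n^2g^2/(8n-4)$. For nonsymmetric operads, quadratic Gr\"obner bases cannot go beyond $r=g^2/4$. We show that generic nonsymmetric operads nevertheless realise the trinomial for all $r\le n^{1-\varepsilon}g^2$, provided that $n$ is large and $g\ge n^\varepsilon$. The main tool is an isoperimetric inequality, with the optimal exponent, for the Thompson groups $F_n$.
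\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Summary of results}

In practice, Koszulness of an operad is usually proved by exhibiting a quadratic Gr\"obner basis \cite{DoKh,Ho}. It is usually disproved by the positivity criterion of Ginzburg and Kapranov \cite{GiKa}: if $\cP$ is Koszul and generated in degree zero, then the compositional inverse of the Poincar\'e series of $\cP^{\ac}$ has nonnegative coefficients. There is a wide range in which neither method applies. The purpose of this paper is to find out which of the two is closer to the truth.

We consider the first nontrivial case, that of an operad with $g$ generators of arity $n$ and $r$ quadratic relations whose Koszul dual vanishes in weight three. The Poincar\'e series of the dual is then
\[
f_{n,g,r}(t)=t-gt^n+rt^{2n-1},
\]
and this series passes the positivity test if and only if
\begin{equation}\label{eq:disc}
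r\le \frac{n^2}{4(2n-1)}\,g^2 .
\end{equation}
The case $g=r=1$ arose in the work of Markl and Remm \cite{MaRe1,MaRe2} on mock partially associative algebras. Dotsenko, Markl and Remm \cite{DMR} proved that the operads of those algebras are never Koszul, although the inverse of $t-t^8+t^{15}$ has nonnegative coefficients. This leaves two possibilities. Either some finer numerical test rules that series out, or there is a Koszul operad which accounts for its positivity.

For associative algebras, which correspond to $n=1$, the answer is classical: the bound \eqref{eq:disc} becomes $r\le g^2/4$, and it is attained by monomial relations; see \cite{An} and \cite[Ch.~6]{PoPo}. For operads, inequalities of Golod--Shafarevich type, which bound the Poincar\'e series from below, were obtained by Piontkovski \cite{Pi1,Pi2}. However, nonsymmetric monomial relations still stop at $r=g^2/4$, whereas the right hand side of \eqref{eq:disc} grows like $ng^2/8$.

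Our first result (Theorem~\ref{th:sym}) is that for symmetric operads positivity is the only obstruction. For all $n$, $g$, $r$ satisfying \eqref{eq:disc}, the operad defined by $r$ generic quadratic identities is Koszul, and its dual has the Poincar\'e series $f_{n,g,r}$. In particular, $t-t^8+t^{15}$ comes from a Koszul operad, and we write down a three-term identity that defines one.

Our second and main result (Theorem~\ref{th:ns}) concerns nonsymmetric operads, the setting of \cite{DMR}. For every $\varepsilon>0$ and all large $n$, the same conclusion holds for generic nonsymmetric relations as soon as
\[
g\ge n^{\varepsilon}\qquad\text{and}\qquad r\le n^{1-\varepsilon}g^2 .
\]
Thus the positivity criterion predicts the correct exponent of $n$, and Gr\"obner bases miss almost the entire range. A Koszul operad without a quadratic Gr\"obner basis was previously constructed from a Sklyanin algebra \cite{Do}. For our operads with $r>g^2/4$, such a basis is excluded by the Poincar\'e series alone.

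The second result rests on a statement of independent interest (Theorem~\ref{th:exp} and Corollary~\ref{cor:Th}): if $S$ is the standard set of $n$ generators of the Thompson group $F_n$, then $|SY|\ge n^{1-o(1)}|Y|$ for every finite set $Y\subset F_n$. Any bound of this kind with a constant greater than $1$ implies that $F_n$ is not amenable. Non-amenability of Thompson's group was established only recently, by OpenAI \cite{OAI}; see \cite{KiLo} for an exposition and \cite{Gu} for the earlier work. From \cite{OAI} we borrow the key idea of labelling trees recursively by vectors of a Hilbert space, using a Lipschitz map supplied by \cite{BeSt}. To reach the optimal exponent, we combine it with a martingale estimate and an induction on scales. The passage from an isoperimetric inequality to an injective linear map follows an idea of Bartholdi \cite{Ba}.

We do not determine the exact nonsymmetric threshold, and the nonsymmetric case $g=r=1$ remains open.

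\subsection*{Plan of the paper}

Section~\ref{sec:crit} fixes the terminology and determines the reach of the two classical criteria. Section~\ref{sec:sym} deals with symmetric operads. In Section~\ref{sec:ns}, the nonsymmetric theorem is deduced from an isoperimetric inequality for forests, and in Section~\ref{sec:exp} that inequality is proved.

\section{Aspherical presentations and the two classical criteria}\label{sec:crit}

We work over $\CC$ and refer to \cite{LoVa} for Koszul duality. We write `ns' for `nonsymmetric', and $[n]$ for $\{1,\dots,n\}$. Throughout, $n\ge2$, $g\ge1$ and $r\ge0$ are integers. The Poincar\'e series $f_{\cP}(t)$ of a ns (co)operad is $\sum\chi(\cP(m))t^m$, and that of a symmetric one is $\sum\chi(\cP(m))t^m/m!$. In both settings, if $\cP$ is Koszul, then $f_\cP$ and $f_{\cP^{\ac}}$ are inverse to each other under composition \cite{GiKa,LoVa}.

\subsection{Aspherical presentations}

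A \emph{presentation of type $(n,g,r)$}, symmetric or ns, consists of $g$ generators of arity $n$ and degree $0$, and of $r$ elements $\rho_1,\dots,\rho_r$ of weight two in the free operad on these generators. In the symmetric case the generators have no symmetries, so the $\rho_k$ are arbitrary multilinear quadratic identities. We call a presentation \emph{generic} if the coefficients of all the tree monomials in all the $\rho_k$ are algebraically independent over $\mathbb{Q}$.

Adjoin free generators $\xi_1,\dots,\xi_r$ of arity $2n-1$, degree $1$ and weight $2$, again without symmetries, and put $\partial\xi_k=\rho_k$. This gives a dg operad $\Omega$, and $H_0(\Omega)$ is the operad $\cP$ defined by the presentation.

\begin{definition}
The presentation is \emph{aspherical} if $H_i(\Omega)=0$ for all $i>0$.
\end{definition}

\begin{proposition}\label{prop:asph}
\textnormal{(i)} The operad $\cP$ defined by an aspherical presentation of type $(n,g,r)$ is Koszul, the cooperad $\cP^{\ac}$ vanishes in weights greater than two, and $f_{\cP^{\ac}}=f_{n,g,r}$.

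\textnormal{(ii)} If one symmetric (respectively, ns) presentation of type $(n,g,r)$ is aspherical, then so is every generic one.
\end{proposition}

\begin{proof}
The dg operad $\Omega$ is the cobar construction of a cooperad $\mathcal{C}$, spanned by the unit and the suspended generators of $\Omega$, in which the degree equals the weight. If $\Omega\to\cP$ is a quasi-isomorphism, then so is the corresponding map from $\mathcal{C}$ to the bar construction of $\cP$ \cite[Sec.~6.6]{LoVa}. Hence the bar homology is concentrated on the diagonal, so $\cP$ is Koszul and $\cP^{\ac}\cong\mathcal{C}$ \cite[Sec.~7.3, 7.4]{LoVa}.

For (ii), observe that in each arity $\Omega$ is a finite-dimensional complex, and the minors of its differentials are integer polynomials in the coefficients of the relations. A generic presentation therefore maximises the ranks of all the differentials.
\end{proof}

\subsection{The positivity criterion for trinomials}

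The necessity part of the next statement is the argument of Markl and Remm \cite{MaRe1,MaRe2}.

\begin{proposition}\label{prop:pos}
The compositional inverse $h$ of $f=f_{n,g,r}$ has nonnegative coefficients if and only if \eqref{eq:disc} holds.
\end{proposition}

\begin{proof}
We have $f'(t)=1-ng\,t^{n-1}+(2n-1)r\,t^{2n-2}$. If \eqref{eq:disc} holds, then $f'(t)=(1-\lambda_1 t^{n-1})(1-\lambda_2t^{n-1})$ with $\lambda_1,\lambda_2\ge0$, and the equation $h'=1/f'(h)$ shows by induction that the coefficients of $h$ are nonnegative.

If \eqref{eq:disc} fails, then $f'>0$ on $\mathbb{R}$, so $h$ continues analytically along the whole real axis. If its coefficients were nonnegative, it would be entire by Pringsheim's theorem. Since $f(h(t))=t$, it would also be injective, hence affine, which is absurd.
\end{proof}

\subsection{The reach of quadratic Gr\"obner bases}

\begin{proposition}\label{prop:GB}
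Let $\cP$ be a ns operad generated by $n$-ary operations of degree zero, whose Poincar\'e series is the inverse of $f_{n,g,r}$. If $\cP$ has a quadratic Gr\"obner basis for some basis of generators and some monomial order, then $r\le g^2/4$.
\end{proposition}

\begin{proof}
By \cite{Ho,DoKh}, the operad $\cP$ is Koszul, and $\cP^{\ac}$ has a basis indexed by the tree monomials all of whose quadratic divisors are leading monomials. So there are $g$ generators, $r$ quadratic leading monomials $\mu\circ_i\nu$, and no two of them overlap. This means that no generator occurs both as an outer factor $\mu$ and as an inner factor $\nu$, and that $i$ is determined by $\mu$. If $p$ generators occur as outer factors, then $r\le p(g-p)\le g^2/4$.
\end{proof}

\section{The positivity criterion is sharp for symmetric operads}\label{sec:sym}

\begin{theorem}\label{th:sym}
The following conditions on $n$, $g$, $r$ are equivalent.
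\begin{itemize}
\item[\textnormal{(i)}] The compositional inverse of $f_{n,g,r}$ has nonnegative coefficients.
\item[\textnormal{(ii)}] Generic symmetric presentations of type $(n,g,r)$ are aspherical.
\item[\textnormal{(iii)}] There is a Koszul symmetric operad $\cP$, generated by finitely many operations of degree zero and arity at least two, for which $f_{\cP^{\ac}}=f_{n,g,r}$.
\end{itemize}
\end{theorem}

Only the implication from (i) to (ii) needs work. We shall mark one input and look at the word formed by the vertices between the root and that input. The relations will be chosen so that their leading words cannot overlap, whichever input is marked. Trees with a marked input describe universal enveloping algebras; for their use in Koszul duality, see \cite{Kh}.

A \emph{slot} is a generator together with one of its $n$ inputs. If \eqref{eq:disc} holds, we can divide the $ng$ slots into two sets $A$ and $B$ with $|A|\,|B|\ge(2n-1)r$. We only use quadratic monomials, in variables $u_1,\dots,u_{2n-1}$, in which the inner operation is inserted into a slot $a\in A$. If $u_j$ occupies a slot $b\in B$ of the inner operation, we say that $u_j$ has the \emph{address} $(a,b)$ in this monomial. The other variables have no address. Put $C=[r]\times[2n-1]$.

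\begin{lemma}\label{lm:addr}
There exist sums of such monomials $\rho_1,\dots,\rho_r$, an injection $\iota\colon C\to A\times B$, and a partition $C=C_0\sqcup C_1$ with the following properties. For $c=(k,j)\in C$, the variable $u_j$ has the address $\iota(c)$ in exactly one monomial of $\rho_k$. If $c\in C_0$, it has no other address in $\rho_k$. If $c\in C_1$, its other addresses in $\rho_k$ lie outside $\iota(C_1)$.
\end{lemma}

\begin{proof}
For a generator $\nu$, let $B_\nu$ be the set of its slots that belong to $B$. The nonempty sets $\{a\}\times B_\nu$ will be called \emph{cells}. They partition $A\times B$ and have at most $n$ elements each. Order $A\times B$ so that the cells are intervals, order $C$ lexicographically, and let $\iota$ be the increasing map onto an initial segment. The sets $S_k=\iota(\{k\}\times[2n-1])$ are disjoint intervals. We put $(k,j)$ in $C_1$ if the cell of $\iota(k,j)$ is contained in $S_k$, and in $C_0$ otherwise.

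The relation $\rho_k$ has one monomial for each cell $\{a\}\times B_\nu$ that meets $S_k$. In this monomial, $\nu$ is inserted into $a$, and $u_j$ is placed in the slot $b\in B_\nu$ of the inner operation whenever $\iota(k,j)=(a,b)$. If the cell is contained in $S_k$, this fills all of $B_\nu$.

Suppose instead that the cell is not contained in $S_k$, and meets it in $e$ elements. There is at most one other cell of this kind, and it meets $S_k$ in at most $n-1$ elements. So there are at least $(2n-1)-e-(n-1)=n-e$ variables $u_j$ with $(k,j)\in C_1$, and we use some of them to fill the rest of $B_\nu$. The additional addresses created in this way lie in a cell which is not contained in any $S_{k'}$, hence outside $\iota(C_1)$.

In both cases the remaining variables are placed arbitrarily, and they have no address.
\end{proof}

\begin{example}\label{ex:8}
Let $n=8$ and $g=r=1$. Take $A=\{1,2,3\}$ and $B=\{4,\dots,8\}$, and divide the fifteen variables into three groups $\mathbf{x}$, $\mathbf{y}$, $\mathbf{z}$ of five. The construction gives the identity
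\[
\mu(\mu(y_1,y_2,y_3,\mathbf{x}),y_4,y_5,\mathbf{z})+
\mu(z_4,\mu(z_1,z_2,z_3,\mathbf{y}),z_5,\mathbf{x})+
\mu(x_4,x_5,\mu(x_1,x_2,x_3,\mathbf{z}),\mathbf{y})=0 .
\]
By the proof below, it defines a Koszul operad whose Poincar\'e series is the inverse of $t-t^8+t^{15}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
Condition (ii) implies (iii) by Proposition~\ref{prop:asph}, and (iii) implies (i) by the Ginzburg--Kapranov equation. By Propositions~\ref{prop:asph} and~\ref{prop:pos}, it remains to show that the presentation of Lemma~\ref{lm:addr} is aspherical.

Let $W$ be an infinite-dimensional vector space and let $F=\Omega(W)$ be the free dg $\Omega$-algebra. Let $U$ be the part of $\Omega(W\oplus\CC{*})$ which is linear in the additional variable $*$. We denote by $F_m$ and $U_m$ the components of degree $m$ in $W$. Assume by induction that $\Omega(m')$ has homology only in degree zero for all $m'<m$. Since the characteristic is zero, the same is true for $F_{m'}$. The complex $\Omega(m)$ is a direct summand of $U_{m-1}$, namely a multilinear component, so it suffices to show that $U_{m-1}$ has homology only in degree zero.

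Reading the vertices along the path from the root to $*$, we identify the graded space $U$ with the tensor algebra on $\mathsf{A}\oplus\mathsf{B}\oplus\mathsf{C}$, where
\[
\mathsf{A}=\CC^A\otimes F^{\otimes(n-1)},\qquad
\mathsf{B}=\CC^B\otimes F^{\otimes(n-1)},\qquad
\mathsf{C}=\CC^C\otimes F^{\otimes(2n-2)} .
\]
Here $\CC^C$ has homological degree $1$, and $(k,j)\in C$ means that the path passes through the $j$-th input of $\xi_k$. Give $\mathsf{A}$, $\mathsf{B}$, $\mathsf{C}$ the \emph{heights} $1$, $2$, $3$ respectively. When a vertex $\xi_k$ on the path is replaced by a monomial of $\rho_k$, the factor $\mathsf{C}$ turns into one of $\mathsf{A}$, $\mathsf{B}$, $\mathsf{A}\otimes\mathsf{A}$, $\mathsf{A}\otimes\mathsf{B}$. The last case occurs exactly when $u_j$ has an address in that monomial.

Hence the total height defines a finite filtration of the complex $U_{m-1}$. The associated graded differential consists of the differential of $F$ and of a map $\delta\colon\mathsf{C}\to\mathsf{A}\otimes\mathsf{B}$. On the summand $(k,j)$, the map $\delta$ is a sum over the addresses $(a,b)$ of $u_j$ in $\rho_k$, each term being a signed permutation of the factors of $F^{\otimes(2n-2)}$ with values in the summand $(a,b)$.

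By Lemma~\ref{lm:addr}, the composite of $\delta$ with the projection onto the summands indexed by $\iota(C)$ is block triangular with invertible diagonal blocks. So $\delta$ is injective, and its cokernel is a direct sum of copies of the complex $F^{\otimes(2n-2)}$. The cone $\mathsf{K}=\mathsf{C}\oplus(\mathsf{A}\otimes\mathsf{B})$ is quasi-isomorphic to this cokernel.

Two occurrences of $\mathsf{AB}$ in a word never overlap. Therefore the associated graded complex of $U$ is the direct sum of the tensor products indexed by the words in $\mathsf{A}$, $\mathsf{B}$, $\mathsf{K}$ that have no factor $\mathsf{AB}$. Only the $F_{m'}$ with $m'<m$ contribute to $U_{m-1}$, and the K\"unneth formula completes the induction.
\end{proof}

\section{The positivity criterion is almost sharp for nonsymmetric operads}\label{sec:ns}

The construction above depends on permuting the variables. In a ns relation, the first variable can enter the inner operation only through the first slots of both operations, so a different idea is needed. In the following theorem the main case is $m=n$.

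\begin{theorem}\label{th:ns}
For every $\varepsilon\in(0,1)$ there exists $m_0$ such that, whenever
\[
m_0\le m\le n,\qquad g\ge m^{\varepsilon},\qquad r\le m^{1-\varepsilon}g^2,
\]
generic ns presentations of type $(n,g,r)$ are aspherical. The operads that they define are Koszul, and their Poincar\'e series is the inverse of $t-gt^n+rt^{2n-1}$.
\end{theorem}

Taking $\varepsilon=1/2$ and $m=m_0$, and using Proposition~\ref{prop:GB}, we obtain the following statement. The series in it differs from $t-t^n+t^{2n-1}$ only by the change of scale $f(t)\mapsto f(\lambda t)/\lambda$.

\begin{corollary}
For all sufficiently large $n$ and $g$, there is a Koszul ns operad $\cP$ generated by $n$-ary operations of degree zero with $f_{\cP^{\ac}}(t)=t-gt^n+g^2t^{2n-1}$. No such operad has a quadratic Gr\"obner basis.
\end{corollary}

We now state the inequality on which the proof rests. Let $\TT$ be the set of planar rooted trees all of whose vertices have $n$ inputs, including the trivial tree with no vertices. A \emph{forest} is a tuple of trees. For a forest $x=(x_1,\dots,x_{2n-1})$ and $i\in[n]$, let $x[i]$ be the tree obtained by grafting $x_i,\dots,x_{i+n-1}$ onto a new root, and put
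\[
d_ix=(x_1,\dots,x_{i-1},\,x[i],\,x_{i+n},\dots,x_{2n-1})\in\TT^n .
\]
Each map $d_i$ is injective. For $I\subset[n]$ and $\cX\subset\TT^{2n-1}$, we write $d_I\cX=\bigcup_{i\in I}d_i\cX$.

\begin{theorem}\label{th:exp}
For every $\alpha\in(0,1)$ there exists $c>0$ such that, for all $n\ge2$, all $m\in[n]$ and all finite sets $\cX\subset\TT^{2n-1}$,
\[
|d_{[m]}\cX|\ge c\,m^{1-\alpha}\,|\cX| .
\]
\end{theorem}

This is proved in Section~\ref{sec:exp}. To apply it, we use presentations of a special shape. Call a ns presentation \emph{bipartite} if its space of generators is a direct sum $A\oplus B$, and all its relations lie in $\bigoplus_iA\circ_iB$. Let $R$ be the span of the $\xi_k$, and let $V=\bigoplus_j\cP(j)$. Evaluating the inner operation in each term of a relation, we get a map
\[
D\colon R\otimes V^{\otimes(2n-1)}\to A\otimes V^{\otimes n}.
\]
Explicitly, a term $\mu\circ_i\nu$ of $\rho_k$ contributes $\mu\otimes v_1\otimes\cdots\otimes\nu(v_i,\dots,v_{i+n-1})\otimes\cdots\otimes v_{2n-1}$ to the image of $\xi_k\otimes v_1\otimes\cdots\otimes v_{2n-1}$.

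\begin{lemma}\label{lm:bip}
A bipartite presentation is aspherical if and only if $D$ is injective. Moreover, for every bipartite presentation there is a decomposition $V=\bigoplus_{T\in\TT}V_T$ such that, if $T$ has the branches $T_1,\dots,T_n$ at its root, composition is an isomorphism $B\otimes V_{T_1}\otimes\cdots\otimes V_{T_n}\to V_T$.
\end{lemma}

\begin{proof}
Put $F=\bigoplus_j\Omega(j)$. Sorting tree monomials by the label of the root, we obtain a direct sum of three complexes
\[
F=\CC\ \oplus\ \big(B\otimes F^{\otimes n}\big)\ \oplus\ \operatorname{Cone}\big(R\otimes F^{\otimes(2n-1)}\to A\otimes F^{\otimes n}\big).
\]
In a given arity, the tensor powers on the right involve only components of $F$ of smaller arity. If those have no homology in positive degrees, then the positive degree homology of $F$ in the given arity is the corresponding component of $\ker D$. The first claim follows by induction.

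Taking $H_0$, we get $V=W\oplus(B\otimes V^{\otimes n})$, where $W=\CC\oplus\operatorname{coker}D$. Assigning $W$ to the trivial tree and iterating gives the required decomposition.
\end{proof}

For a forest $x$, let $V_x$ be the tensor product of the spaces $V_{x_j}$. Composition gives isomorphisms $B\otimes V_x\cong V_{d_ix}$.

\begin{proof}[Proof of Theorem~\ref{th:ns}]
Apply Theorem~\ref{th:exp} with $\alpha=\varepsilon/3$, and put
\[
h=c\,m^{1-\alpha},\qquad K=\lceil 2m/h\rceil,\qquad s=\lceil h/2\rceil,\qquad q=\lfloor g/(2K)\rfloor .
\]
Clearly $h\le m$, so $K\le3m/h=3m^\alpha/c$. For large $m$ we thus have $g\ge 2K$, and $q\ge g/(4K)$. Let $A$ have the basis $\mu_{p,k}$, where $p\in[q]$ and $0\le k<K$. Let $B$ have the basis $\nu_l$, where $l\in[g-qK]$. Consider the relations
\begin{equation}\label{eq:rel}
\sum_{i=1}^m\ \sum_{k=0}^{K-1}i^{\,j+k}\,\mu_{p,k}\circ_i\nu_l,\qquad p\in[q],\quad l\in[g-qK],\quad 0\le j<s .
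\end{equation}
Their number is at least
\[
\frac{g}{4K}\cdot\frac g2\cdot\frac h2\ \ge\ \frac{h^2g^2}{48m}=\frac{c^2}{48}\,m^{1-2\alpha}g^2,
\]
which exceeds $m^{1-\varepsilon}g^2$ for large $m$. Keep any $r$ of them. By Proposition~\ref{prop:asph} and Lemma~\ref{lm:bip}, it is enough to show that $D$ is injective for this presentation.

We use the index $j$ in \eqref{eq:rel} as the exponent of a variable $z$. An element $\phi$ of $R\otimes V^{\otimes(2n-1)}$ then becomes a finitely supported family of polynomials $\phi_x(z)$, $x\in\TT^{2n-1}$, of degree less than $s$, with coefficients in $\CC^q\otimes B\otimes V_x$. The equation $D\phi=0$ reads
\begin{equation}\label{eq:vand}
\sum_{(x,i)\,:\ i\in[m],\ d_ix=y}i^{\,k}\,\phi_x(i)=0\qquad\text{for all } y\in\TT^n \text{ and } 0\le k<K,
\end{equation}
where each $\phi_x(i)$ is transported to $\CC^q\otimes V_y$ by the isomorphism $B\otimes V_x\cong V_{d_ix}$.

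Suppose that $D\phi=0$ and that the support $\cX$ of $\phi$ is nonempty. Call $y\in d_{[m]}\cX$ \emph{light} if it equals $d_ix$ for at most $K$ pairs $(x,i)\in\cX\times[m]$. These pairs have distinct values of $i$. So \eqref{eq:vand} and the Vandermonde determinant show that $\phi_x(i)=0$ whenever $x\in\cX$ and $d_ix$ is light.

The set $d_{[m]}\cX$ has at least $h|\cX|$ elements, of which at most $m|\cX|/K\le h|\cX|/2$ are not light. Hence for some $x\in\cX$ the forest $d_ix$ is light for at least $h/2$, and therefore at least $s$, values of $i$. The nonzero polynomial $\phi_x$ of degree less than $s$ then has $s$ roots, a contradiction.
\end{proof}

\section{An isoperimetric inequality for forests}\label{sec:exp}

In this section we prove Theorem~\ref{th:exp}. Informally, the task is to recover $i$ from $d_ix$, up to a short list of candidates.

For $x\in\TT^{2n-1}$, define $x^-=(x_1,\dots,x_n)$ and $x^+=(x_n,\dots,x_{2n-1})$, both indexed by $[n]$. For a tree $T$ with branches $T_1,\dots,T_n$ and for $i\in[n]$, define $T^{(i)}\in\TT^n$ by $T^{(i)}_p=T_{p-i+n}$ if $p<i$ and $T^{(i)}_p=T_{p-i+1}$ if $p\ge i$. Then
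\begin{equation}\label{eq:cross}
d_ix=(x^-_1,\dots,x^-_{i-1},\,x[i],\,x^+_{i+1},\dots,x^+_n),\qquad
x[i]^{(i)}=(x^+_1,\dots,x^+_{i-1},\,x^-_i,\dots,x^-_n).
\end{equation}
We shall label trees by vectors, and there will be two main cases. If $x^-$ and $x^+$ have different average labels, then $i$ can be recognised as a place where the labels of $d_ix$ change. If they have the same average labels, then the label of $x[i]$ can be predicted from the other entries of $d_ix$. This lets us discard a fixed proportion of the candidates, and start again with new labels.

\subsection{Two facts about Hilbert space}

Let $H$ be an infinite-dimensional real Hilbert space, and let $\mathbb{B}$ be its closed unit ball.

\begin{lemma}\label{lm:Phi}
There is a Lipschitz map $\Phi$ from $H$ to its unit sphere such that $\langle\Phi(v),v\rangle\le1/8$ for all $v$.
\end{lemma}

\begin{proof}
By a theorem of Benyamini and Sternfeld \cite{BeSt}, the unit sphere of an infinite-dimensional normed space is a Lipschitz retract of the unit ball. Let $\mathcal{R}$ be the composite of the nearest point projection $H\to\mathbb{B}$ with such a retraction, and put $\Phi(v)=-\mathcal{R}(8v)$. If $\|v\|\ge1/8$, then $\Phi(v)=-v/\|v\|$. Otherwise the inequality is obvious.
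\end{proof}

We fix $\Phi$ and denote its Lipschitz constant by $\Lambda$. The next lemma locates the place where one sequence has been spliced to another.

\begin{lemma}\label{lm:change}
Let $M\ge2$ and $\ell\ge1$ be integers, and put $L=M^\ell$. To each sequence $y\in\mathbb{B}^{L}$ one can assign a set $\cD(y)\subset[L]$ with at most $4^\ell(1+\ell M)^{1600M^4}$ elements, so that the following holds. If the means of $a,a'\in\mathbb{B}^L$ are at distance at least $1/M$, then there are at least $L/(8M)$ indices $p$ such that
\[
p\in\cD(a_1,\dots,a_{p-1},\,e,\,a'_{p+1},\dots,a'_L)\qquad\text{for all }e\in\mathbb{B}.
\]
\end{lemma}

\begin{proof}
Divide $[L]$ into $M$ equal intervals, called its children, then divide each of these in the same way, and so on. An index $p$ determines a chain $[L]=I_0\supset I_1\supset\dots\supset I_\ell=\{p\}$.

Given $y$ and an interval of this hierarchy, let $m_1,\dots,m_M$ be the means of $y$ over its children. Call the $j$-th child \emph{plausible} if either $j\in\{1,M\}$, or
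\[
\|m_{j'}-m_1\|\le\tfrac1{5M}\ \text{ for all } j'<j\qquad\text{and}\qquad\|m_{j'}-m_1\|>\tfrac1{5M}\ \text{ for all } j'>j .
\]
Two values of $j$ satisfying the displayed condition differ by at most one, so at most four children are plausible. Let $\cD(y)$ be the set of those $p$ for which at most $1600M^4$ of the intervals $I_1,\dots,I_\ell$ are not plausible. Each exception is described by its level and its child number, which gives the bound on $|\cD(y)|$.

Now choose $p$ uniformly at random, and let $A_k$ and $A'_k$ be the means of $a$ and $a'$ over $I_k$. These are martingales with values in $\mathbb{B}$. Let $Z_k$ be the inner product of $A_k-A'_k$ with the unit vector in the direction of $A_0-A_0'$. Then $Z_0\ge1/M$ and $Z_k\le2$. Stopping this martingale when it first drops below $1/(2M)$, we see that
\begin{equation}\label{eq:far}
\|A_k-A_k'\|\ge\tfrac1{2M}\quad\text{for all }k
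\end{equation}
holds with probability at least $1/(4M)$.

Call a step $k<\ell$ \emph{quiet} if, on every child of $I_k$, the mean of $a$ is within $1/(10M)$ of $A_k$ and the mean of $a'$ is within $1/(10M)$ of $A_k'$. At any other step, the conditional expectation of $\|A_{k+1}-A_k\|^2+\|A'_{k+1}-A'_k\|^2$ given $I_k$ is at least $1/(100M^3)$. Martingale increments are orthogonal, so the expected sum of these squares over all $k$ is at most $2$. The expected number of steps that are not quiet is therefore at most $200M^3$. By Markov's inequality, this number exceeds $1600M^4$ with probability at most $1/(8M)$.

So for at least $L/(8M)$ indices $p$, condition \eqref{eq:far} holds and all but at most $1600M^4$ steps are quiet. Take such an index, and let $y$ be the spliced sequence. At a quiet step $k$, the means of $y$ over the children of $I_k$ to the left of $I_{k+1}$ are within $1/(10M)$ of $A_k$, and those to the right are within $1/(10M)$ of $A'_k$. Since $\frac1{2M}-\frac1{5M}>\frac1{5M}$, the child $I_{k+1}$ is plausible. Hence $p\in\cD(y)$.
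\end{proof}

\subsection{The inductive statement}

A \emph{marking} is a subset $G\subset[n]\times\TT$. It records which entries of a forest are still candidates for being $x[i]$. For $z\in\TT^n$ and $J\subset[n]$, put
\[
G_J(z)=\{p\in J:\ (p,z_p)\in G\}.
\]
Let $I\subset[n]$ be an interval and let $N\ge1$ be a real number. A pair $(\cX,G)$, consisting of a finite set $\cX\subset\TT^{2n-1}$ and a marking, is \emph{$(I,N)$-admissible} if every $x\in\cX$ satisfies
\[
(i,x[i])\in G\ \text{ for all } i\in I,\qquad\text{and}\qquad|G_I(x^-)|+|G_I(x^+)|\le N .
\]

Fix $\alpha\in(0,1)$ and put $\beta=\alpha^2/8$. Choose an integer $M\ge100$ with
\begin{equation}\label{eq:M}
M^{\alpha/8}\ge4,\qquad(1+8\Lambda^2)M^{-1/3}\le\beta/96 .
\end{equation}
Then choose $\ell\ge1$ so large that $b=M^{\ell+1}$ satisfies
\begin{equation}\label{eq:b}
M\,4^\ell(1+\ell M)^{1600M^4}\le b^{\alpha/4},\qquad\beta\,b^{\alpha/4}\ge10^6M^5 .
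\end{equation}
This is possible because $4^\ell\le b^{\alpha/8}$. Finally, put $c_0=1/(1+b^{2/\alpha})$. All these constants depend on $\alpha$ only.

\begin{proposition}\label{prop:ind}
If $|I|$ is a power of $M$ and $(\cX,G)$ is $(I,N)$-admissible, then
\[
|d_I\cX|\ge c_0\,N^{-\alpha}\,|I|\,|\cX| .
\]
\end{proposition}

To deduce Theorem~\ref{th:exp}, take $I=[M^k]$ with $m/M<M^k\le m$, $G=[n]\times\TT$ and $N=2|I|$. This gives $c=c_0/(2M)$.

We prove the proposition by induction on $|I|$. By \eqref{eq:cross}, a forest $y\in d_I\cX$ has $|G_I(y)|\le N+1$. If $y=d_ix$ with $x\in\cX$ and $i\in I$, then $i\in G_I(y)$. So $y$ arises from at most $\min(N+1,|I|)$ pairs $(x,i)$, which settles the cases $N\le b^{2/\alpha}$ and $|I|<b$.

From now on we fix $I$ and $N$ with $|I|\ge b$ and $N>b^{2/\alpha}$, and assume the proposition for shorter intervals. `Admissible' will mean $(I,N)$-admissible. We put
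\[
\tau=Nb^{-2/\alpha}>1,\qquad Z=c_0N^{-\alpha}|I| .
\]
Divide $I$ into $M$ equal intervals $Q$, called \emph{blocks}, and each block into $M^\ell$ equal intervals $J$, called \emph{bins}. There are $b$ bins in all.

\subsection{Labels and weights}

Let $G$ be a marking. A bin $J$ is \emph{active} for $z\in\TT^n$ if $|G_J(z)|>\tau$. We define unit vectors $\theta(p,T)\in H$, for $p\in I$ and $T\in\TT$, together with auxiliary vectors in $\mathbb{B}$, by the following rules.
\begin{itemize}
\item If $J$ is active for $z$, then $a_J(z)$ is the mean of $\theta(p,z_p)$ over $p\in G_J(z)$. Otherwise $a_J(z)=0$.
\item We put $v(z)=\frac1b\sum_Ja_J(z)$, and $v_Q(z)=\frac1b\sum_{J\not\subset Q}a_J(z)$ for each block $Q$.
\item If $T$ is trivial, then $\theta(p,T)=\Phi(0)$. Otherwise $\theta(p,T)=\Phi\big(v_Q(T^{(p)})\big)$, where $Q$ is the block containing $p$.
\end{itemize}
The recursion is well founded, because the entries of $T^{(p)}$ have fewer vertices than $T$.

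A forest $x\in\TT^{2n-1}$ is called \emph{sparse} if at least $b/2$ bins are active for neither $x^-$ nor $x^+$. It is called \emph{unbalanced} if, for some block $Q$, the means of $a_J(x^-)$ and of $a_J(x^+)$ over the bins $J\subset Q$ are at distance at least $1/M$. It is called \emph{regular} if it is neither sparse nor unbalanced. These notions depend on $G$.

\begin{lemma}\label{lm:irreg}
If $(\cX,G)$ is admissible and no element of $\cX$ is regular, then
\[
|d_I\cX|\ge\frac{b^{3\alpha/4}}{512M^4}\,Z\,|\cX| .
\]
\end{lemma}

\begin{proof}
After discarding at most half of $\cX$, we may assume that either all its elements are sparse or all are unbalanced. It then suffices to prove the bound with $256$ in place of $512$.

In the sparse case, there is a bin $J$ which is active for neither $x^-$ nor $x^+$ for at least half of the $x\in\cX$. These forests, together with $G$, form a $(J,2\tau)$-admissible pair. The induction hypothesis gives
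\[
|d_I\cX|\ge c_0(2\tau)^{-\alpha}\,\frac{|I|}b\cdot\frac{|\cX|}2\ge\frac b4\,Z\,|\cX| ,
\]
which is more than we need.

Consider the unbalanced case. For $y\in\TT^n$, apply Lemma~\ref{lm:change} to each of the $M$ sequences $(a_J(y))_{J\subset Q}$, and let $\cD^*(y)$ be the union of the resulting sets of bins. By \eqref{eq:b}, we have $|\cD^*(y)|\le b^{\alpha/4}$. By Lemma~\ref{lm:change} and \eqref{eq:cross}, for each $x\in\cX$ there are at least $b/(8M^2)$ bins $J$ such that
\begin{equation}\label{eq:det}
J\in\cD^*(d_ix)\quad\text{for all }i\in J .
\end{equation}
Put $N'=16M^2N/b\ge1$. For each $x\in\cX$, the inequality $|G_J(x^-)|+|G_J(x^+)|\le N'$ fails for at most $b/(16M^2)$ bins. Let $\cX_J$ be the set of $x\in\cX$ that satisfy both this inequality and \eqref{eq:det}. Then $(\cX_J,G)$ is $(J,N')$-admissible, and $\sum_J|\cX_J|\ge b|\cX|/(16M^2)$.

A forest $y$ can belong to $d_J\cX_J$ only if $J\in\cD^*(y)$. Using the induction hypothesis, we obtain
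\[
b^{\alpha/4}|d_I\cX|\ge\sum_J|d_J\cX_J|\ge c_0(N')^{-\alpha}\,\frac{|I|\,|\cX|}{16M^2}\ge\frac{b^\alpha}{256M^4}\,Z\,|\cX| .\qedhere
\]
\end{proof}

For regular forests we shall shrink the marking. To measure the progress, put $\psi(k)=1+\ln(k/\tau)$ for $k>\tau$ and $\psi(k)=0$ for $k\le\tau$, and define the \emph{weight}
\[
w_G(x)=\exp\Big(-\frac\beta b\sum_J\big(\psi(|G_J(x^-)|)+\psi(|G_J(x^+)|)\big)\Big).
\]
If $(\cX,G)$ is admissible and $x\in\cX$, then each value of $\psi$ in this sum is at most $1+\frac2\alpha\ln b$. Hence
\begin{equation}\label{eq:w}
\tfrac12\,b^{-\alpha/2}\le w_G(x)\le1 .
\end{equation}
We write $w_G(\cX)=\sum_{x\in\cX}w_G(x)$ and $\sigma(\cX)=\sum_Q|d_Q\cX|$, so that $|d_I\cX|\le\sigma(\cX)\le M|d_I\cX|$.

The following lemma is the central step. Its proof cuts the labels by a random hyperplane, a device familiar from \cite{GoWi}.

\begin{lemma}\label{lm:split}
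If $(\cX,G)$ is admissible and all elements of $\cX$ are regular, then there are admissible pairs $(\cX_1,G^1)$ and $(\cX_2,G^2)$ such that
\[
\sigma(\cX_1)+\sigma(\cX_2)\le\sigma(\cX),\qquad
w_{G^1}(\cX_1)+w_{G^2}(\cX_2)\ge\big(1+\tfrac\beta{32}\big)\,w_G(\cX).
\]
\end{lemma}

\begin{proof}
In this proof, the vectors $\theta$, $v$, $v_Q$ are always those defined by $G$. For $x\in\cX$, put $u(x)=\Phi(v(x^-))$. Let $E(x)$ be the set of all the vectors $\Phi(v_Q(d_ix))$ and $\theta(i,x[i])=\Phi(v_Q(x[i]^{(i)}))$, where $Q$ is a block and $i\in Q$.

By \eqref{eq:cross}, on each block other than $Q$, each of the forests $d_ix$ and $x[i]^{(i)}$ coincides with one of $x^-$, $x^+$, and which one does not depend on $i\in Q$. So $|E(x)|\le2M$. As $x$ is not unbalanced, replacing $x^-$ by $x^+$ on one block changes $v$ by at most $1/M^2$. Omitting a block changes it by at most $1/M$. Therefore
\begin{equation}\label{eq:close}
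\|v(x^+)-v(x^-)\|\le 1/M,\qquad\|e-u(x)\|\le2\Lambda/M\ \text{ for all }e\in E(x).
\end{equation}

Let $\gamma$ be a standard Gaussian vector in a finite-dimensional subspace of $H$ that contains $u(x)$, $E(x)$ and $\theta(p,x^\pm_p)$ for all $x\in\cX$ and $p\in I$. Give a vector $e\in H$ the \emph{colour} $1$ if $\langle\gamma,e\rangle>0$, and the colour $2$ otherwise. For $k=1,2$, put
\begin{align*}
G^k&=\{(p,T)\in G:\ p\in I\text{ and }\theta(p,T)\text{ has colour }k\},\\
\cX_k&=\{x\in\cX:\ u(x)\text{ and all the vectors of }E(x)\text{ have colour }k\}.
\end{align*}
Both pairs $(\cX_k,G^k)$ are admissible. If $y\in d_Q\cX_k$, then $\Phi(v_Q(y))$ has colour $k$. So $d_Q\cX_1$ and $d_Q\cX_2$ are disjoint, and the first inequality of the lemma holds for every $\gamma$. It remains to show that the second one holds on average.

Fix $x\in\cX$ and write $u=u(x)$. If $x\notin\cX_1\cup\cX_2$, then either $|\langle\gamma,u\rangle|\le M^{-1/3}$, or $|\langle\gamma,e-u\rangle|\ge M^{-1/3}$ for some $e\in E(x)$. By Chebyshev's inequality, \eqref{eq:close} and \eqref{eq:M}, the probability of this is at most
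\begin{equation}\label{eq:lost}
M^{-1/3}+2M\cdot(2\Lambda/M)^2M^{2/3}\le\beta/96 .
\end{equation}

For a bin $J$ that is active for $x^\pm$, let $\eta_J^\pm$ be the proportion of those $p\in G_J(x^\pm)$ for which $\theta(p,x^\pm_p)$ and $u$ have different colours. For the other bins put $\eta_J^\pm=0$. Let
\[
\Delta=\frac1b\sum_J(\eta^-_J+\eta_J^+)\in[0,2].
\]
If $j>\tau$ and $0\le\eta\le1$, then $\psi(j)-\psi((1-\eta)j)\ge\eta$, because this difference either equals $-\ln(1-\eta)$ or is at least $1$. Hence $x\in\cX_k$ implies $w_{G^k}(x)\ge(1+\beta\Delta)\,w_G(x)$.

Two unit vectors at an angle $\omega$ have different colours with probability $\omega/\pi\ge(1-\cos\omega)/\pi$. Since $x$ is not sparse, the numbers of bins active for $x^-$ and for $x^+$ add up to at least $b/2$. Using Lemma~\ref{lm:Phi} and \eqref{eq:close}, we get
\[
\mathbb{E}\,\Delta\ge\frac1\pi\Big(\frac12-\langle v(x^-),u\rangle-\langle v(x^+),u\rangle\Big)\ge\frac1\pi\Big(\frac14-\frac1M\Big)\ge\frac1{16}.
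\]
As $1+\beta\Delta\le3$, it follows from \eqref{eq:lost} that the expected contribution of $x$ to $w_{G^1}(\cX_1)+w_{G^2}(\cX_2)$ is at least
\[
\Big(1+\frac\beta{16}-\frac{3\beta}{96}\Big)w_G(x)=\Big(1+\frac\beta{32}\Big)w_G(x).
\]
Summing over $x\in\cX$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:ind}]
We may assume that admissible pairs with $\cX\neq\emptyset$ exist. Let $\kappa$ be the infimum of $\sigma(\cX)/w_G(\cX)$ over all of them. By \eqref{eq:w}, we have $\kappa\ge1$. Choose a pair for which this ratio is at most $(1+\beta/64)\kappa$, and write $\cX=\cX'\sqcup\cX''$, where $\cX'$ consists of the regular forests. Lemma~\ref{lm:split} applied to $\cX'$, together with the definition of $\kappa$, gives
\[
\big(1+\tfrac\beta{64}\big)\kappa\,w_G(\cX)\ge\sigma(\cX)\ge\sigma(\cX')\ge\big(1+\tfrac\beta{32}\big)\kappa\,w_G(\cX').
\]
It follows that $|\cX''|\ge w_G(\cX'')\ge\frac\beta{66}w_G(\cX)$. Now Lemma~\ref{lm:irreg} applied to $\cX''$ gives
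\[
2\kappa\,w_G(\cX)\ge\sigma(\cX)\ge|d_I\cX''|\ge\frac{b^{3\alpha/4}}{512M^4}\cdot\frac\beta{66}\,Z\,w_G(\cX).
\]
Thus $\kappa\ge\beta\,b^{3\alpha/4}Z/(10^5M^4)$. For an arbitrary admissible pair $(\cX,G)$, we conclude from \eqref{eq:w} and \eqref{eq:b} that
\[
|d_I\cX|\ge\frac{\sigma(\cX)}M\ge\frac{\kappa\,b^{-\alpha/2}}{2M}\,|\cX|\ge\frac{\beta\,b^{\alpha/4}}{2\cdot10^5M^5}\,Z\,|\cX|\ge Z\,|\cX| .
\]
This completes the induction, and with it the proofs of Theorems~\ref{th:exp} and~\ref{th:ns}.
\end{proof}

\subsection{Thompson groups}

The group $F_n$ is defined by generators $s_1,s_2,\dots$ and relations $s_js_i=s_is_{j+n-1}$ for $i<j$. It is generated by $S=\{s_1,\dots,s_n\}$.

\begin{corollary}\label{cor:Th}
For every $\alpha\in(0,1)$ there exists $c>0$ such that $|SY|\ge c\,n^{1-\alpha}|Y|$ for all $n\ge2$ and all finite sets $Y\subset F_n$.
\end{corollary}

\begin{proof}
We use two standard facts; see \cite{Br}, and \cite{Gu} for $n=2$. First, every finite subset of $F_n$ has a right translate in the monoid generated by the $s_i$. Second, the elements of this monoid are the infinite sequences of trees, almost all of them trivial, and left multiplication by $s_i$ grafts the trees numbered $i,\dots,i+n-1$ onto a new root.

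So we may regard $Y$ as a set of such sequences. Partition it according to what follows the first $2n-1$ trees. Different parts have disjoint images under $S$, and Theorem~\ref{th:exp} applies to each part.
\end{proof}

Since $|SY|\le n|Y|$, the exponent cannot be improved.

\begin{remark}
An inequality of this kind is unavoidable for bipartite presentations. Suppose that such a presentation is aspherical, and let $\cX$ be a finite set of forests with the same number of vertices. Restrict the injective map $D$ to the forests of $\cX$ with vertices labelled by $B$ and leaves labelled by the unit. Counting dimensions gives
\[
r\,|\cX|\le\dim A\cdot\dim B\cdot|d_{[n]}\cX|\le\frac{g^2}4\,|d_{[n]}\cX| .
\]
By additivity, the same holds for every finite $\cX$. Thus a single aspherical bipartite presentation with $r>g^2/4$ already implies that $F_n$ is not amenable.

We do not know whether Theorem~\ref{th:exp} holds with $\alpha=0$. If it does, the proof of Theorem~\ref{th:ns} shows that, for $g$ greater than an absolute constant, the bound \eqref{eq:disc} is sharp for ns operads up to a constant factor.
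\end{remark}

\end{document}
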